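\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\centerline{\LARGE\bf On the Quantization of Super Coadjoint}
\smallskip
\centerline{\LARGE\bf Orbits by Triangular Division}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fioresi and Lled\'o proved that certain coadjoint orbits of
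$\mathrm{SL}_{m|n}$ and $\mathrm{OSp}_{m|n}$ are affine supervarieties,
and that they are quantized by central quotients of the enveloping
algebra. We give short proofs of both results. The quantization theorem
is reduced to solving a triangular linear system, in which the odd
variables and the deformation parameter are treated together.
\end{abstract}

\section{Introduction}

A coadjoint orbit is a classical phase space, and the enveloping algebra
suggests a way to quantize it. Classically one fixes the values of the
invariant polynomials; in the quantum theory one fixes the values of the
Casimir operators. For $\mathrm{SU}(2)$ this leads to the fuzzy sphere
\cite{ma}. To obtain a deformation quantization in the sense of
Ref.~\cite{bffls}, one has to show that the quantum equations do not
force more relations than the classical ones.

Fioresi and Lled\'o did this for regular orbits of semisimple groups in
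Ref.~\cite{fl1}, and for orbits of $\mathrm{SL}_{m|n}$ and
$\mathrm{OSp}_{m|n}$ through elements with distinct eigenvalues in
Ref.~\cite{fl2}. The latter paper first identifies the coordinate
superalgebra of the orbit (Theorem 4.1 there) and then quantizes it
(Theorem 5.1 there). The purpose of this note is to simplify the proof of
the quantization theorem. We also reprove the description of the orbit,
so that no result of Ref.~\cite{fl2} is assumed.

The proof in Ref.~\cite{fl2} starts from the relations among the
equations of the ordinary orbit. A long computation with signs of
permutations extends their description to the odd variables. The
relations are then lifted to the enveloping algebra to exclude torsion,
and finally a set of monomials is shown to be independent and to
generate. The same plan is followed for ordinary varieties in
Refs.~\cite{fi,flv}. Homological algebra offers another route, based on
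the classical principle that a regular sequence on the special fibre
defines a flat quotient (Ref.~\cite{mat}, \S 22). For its use in
quantization see Ref.~\cite{jo}, Lemma 9.9, and the perturbed Koszul
complexes of Refs.~\cite{bhw,bhp}; regular sequences in superalgebras are
studied in Ref.~\cite{sc}. Applied to the present problem, that route
would carry the exactness of a Koszul complex first across the odd
variables and then across the powers of $h$, and would recover the module
structure from flatness and completeness.

Our proof involves no relations among the equations, no complexes and no
flatness criterion. We list the monomials in $h$ and the odd variables in
a single sequence. Multiplication by each quantum equation then becomes a
triangular matrix, with the corresponding equation of the \emph{ordinary}
orbit along the diagonal. Forward substitution gives every element of the
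enveloping algebra a unique remainder, and this is the theorem. The
recursion for one equation is the familiar one of formal Weierstrass
division, and the remainder map is an analogue of the deformed
restriction map of Ref.~\cite{bhw}. What we contribute is the remark that
this recursion alone does all the work described above.

For the description of the orbit we keep the idea, taken in
Ref.~\cite{fl2} from Berezin \cite{be}, of conjugating order by order in
the odd variables. We use the equations of the orbit at each step, and
this removes the diagonalization and the Vandermonde determinant. General
results on orbits of supergroups, as sheaves for the flat topology, can
be found in Ref.~\cite{bz}; we do not need them.

Section \ref{pre} fixes the notation and states the standard results that
we use. Section \ref{orb} treats the orbits and Section \ref{quant} their
quantization. The two proofs are independent of each other.

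\section{Superalgebras and their deformations\label{pre}}

We work over $\C$. Let $\fg=\fg_0\oplus\fg_1$ be a finite dimensional Lie
superalgebra. Its points over a commutative superalgebra $R$ are
$\fg(R)=(R\otimes\fg)_0$. The polynomials on $\fg^*$ form the Poisson
superalgebra
$$
S=\C[\fg^*]=B\otimes\Lambda,
$$
where $B=\C[\fg_0^*]$ is an ordinary polynomial ring and $\Lambda$ is the
exterior algebra on a basis $\xi_1,\dots,\xi_d$ of $\fg_1$. The
\emph{reduction} of an element of $S$ is the element of $B$ obtained by
setting all the $\xi_a$ equal to zero.

\begin{definition}\label{defq}
A deformation quantization of a Poisson superalgebra $A$ is an
associative $\C[[h]]$-superalgebra $A_h$, together with an isomorphism of
$\C[[h]]$-modules $A_h\cong A[[h]]$, whose product $\star$ satisfies
\begin{equation}\label{star}
a\star b\equiv ab \pmod h,\qquad
a\star b-(-1)^{|a||b|}\,b\star a\equiv h\{a,b\}\pmod{h^2}
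\end{equation}
for homogeneous $a,b\in A$.
\end{definition}

Let $U_h$ be the enveloping algebra of $\fg$ with the bracket multiplied
by $h$. We take it $h$-adically complete, as Definition \ref{defq}
requires. The following three standard results will be used.

\medskip\noindent
(a) \emph{Poincar\'e--Birkhoff--Witt theorem} \cite{be,dm}. The
supersymmetrizer $\tau:S[[h]]\to U_h$ is an isomorphism of
$\C[[h]]$-modules which makes $U_h$ a deformation quantization of $S$. It
commutes with the adjoint action of $\fg$, so it sends invariant
polynomials to central elements.

\medskip\noindent
(b) \emph{Macaulay's unmixedness theorem} (Ref.~\cite{mat}, \S 17). If a
proper ideal of an ordinary polynomial ring is generated by a regular
sequence of length $k$, all its associated primes have height $k$.

\medskip\noindent
(c) \emph{Hilbert's Theorem 90} \cite{se}. A principal bundle with group
$(\C^\times)^r$ over an ordinary algebraic variety is locally trivial in
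the Zariski topology.

\medskip
Commuting endomorphisms $q_1,\dots,q_l$ of a vector space $V$ are said to
form a \emph{regular sequence} if each $q_i$ is injective on
$V/\sum_{j<i}q_jV$. Elements of a ring act on it by multiplication.

\section{Coadjoint orbits as supervarieties\label{orb}}

Let $\fg$ be $\fsl_{m|n}$ with $m\ne n$, or $\fosp_{m|n}$, and let $G$ be
$\mathrm{SL}_{m|n}$ or $\mathrm{OSp}_{m|n}$ accordingly. (One may also
take the identity component of the latter.) Let $G_0$ be the underlying
ordinary group and $l$ its rank. We identify $\fg$ with $\fg^*$ through
the invariant form $\str(XY)$.

Fix $X_0\in\fg_0$ with $m+n$ distinct eigenvalues. It is a regular
semisimple element, so its ordinary orbit $\Theta=\Ad(G_0)X_0$ is a
smooth closed subvariety of $\fg_0$ of pure codimension $l$. Its orbit
under $G$ is the Zariski sheafification of the functor
$$
\cC_{X_0}(R)=\{\Ad(g)X_0\;/\;g\in G(R)\}.
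$$

\begin{theorem}[Ref.~\cite{fl2}, Theorem 4.1]\label{orbit}
Let $\hat p_1,\dots,\hat p_l\in S$ have reductions $p_1,\dots,p_l$, and
put $c_i=p_i(X_0)$. Assume that

\smallskip\noindent
1. the $\hat p_i$ are invariant under $G$;

\smallskip\noindent
2. $\cJ=(p_1-c_1,\dots,p_l-c_l)\subset B$ is the ideal of $\Theta$.

\smallskip\noindent
Then the sheafification of $\cC_{X_0}$ is represented by
$$
A=S/\cI,\qquad \cI=(\hat p_1-c_1,\dots,\hat p_l-c_l).
$$
\end{theorem}

Notice that the $\hat p_i$ are automatically even. Indeed, $G_0$ contains
a matrix $\mathrm{diag}(a1_m,-a1_n)$, which acts as $1$ on $\fg_0$ and as
$-1$ on $\fg_1$. (Take $a=1$ for $\fosp_{m|n}$, and $a^{m-n}=(-1)^n$ for
$\fsl_{m|n}$.)

\medskip
{\bf Proof.} The functor represented by $A$ is
$$
F(R)=\{X\in\fg(R)\;/\;\hat p_i(X)=c_i \hbox{ for all } i\}.
$$
It is a sheaf, and it contains $\cC_{X_0}$ by property 1. So we must show
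that every point of $F$ is, Zariski locally, conjugate to $X_0$. Every
point is an image of the tautological point $X\in F(A)$, so it suffices
to treat this one. The ideal $N\subset A$ generated by the odd elements
is nilpotent, and $A/N=\C[\Theta]$.

\smallskip
\emph{Conjugation modulo $N$.} The stabilizer of $X_0$ in the identity
component of $G_0$ is the maximal torus of those elements which are
diagonal in an eigenbasis of $X_0$. By (c), and by translation to the
other components of $\Theta$, the orbit map $G_0\to\Theta$ has sections
over principal open sets covering $\Theta$. These sets are defined by
even elements $f_1,\dots,f_s\in A$, which generate the unit ideal because
they do so modulo $N$. Since $G_0$ is smooth and $N$ is nilpotent, the
$j$-th section lifts to a point $g_j$ of $G_0$ with values in the even
part of $R=A_{f_j}$. Replacing $X$ by $\Ad(g_j^{-1})X$ and $N$ by $NR$,
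we may assume that $X\in F(R)$ and $X\equiv X_0 \pmod N$.

\smallskip
\emph{The linearized equations.} Let $\delta:\fg\to\C^l$ be the
differential of $(\hat p_1,\dots,\hat p_l)$ at $X_0$. We have
\begin{equation}\label{tangent}
\ker\delta=[X_0,\fg].
\end{equation}
On $\fg_0$ both sides are the tangent space of $\Theta$, by property 2.
Both sides contain $\fg_1$: the left one because the $\hat p_i$ are even,
and the right one because the eigenvalues of $\ad X_0$ on $\fg_1$ are
differences of distinct eigenvalues of $X_0$.

\smallskip
\emph{Conjugation modulo the powers of $N$.} Suppose that $X=X_0+Y$,
where $Y$ has coefficients in $N^k$, $k\ge1$. Taylor's formula applied to
$\hat p_i(X)=c_i$ gives $\delta(Y)\equiv0\pmod{N^{k+1}}$. By
(\ref{tangent}), tensored with $N^k/N^{k+1}$, there is
$Z\in(N^k\otimes\fg)_0$ with $Y\equiv[X_0,Z]\pmod{N^{k+1}}$. The series
$\exp Z$ is finite and defines an element of $G(R)$, and
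$$
\Ad(\exp Z)X\equiv X_0+Y+[Z,X_0]\equiv X_0\pmod{N^{k+1}}.
$$
The new point still lies in $F(R)$. As $N$ is nilpotent, finitely many
such steps bring $X$ to $X_0$. \fin

\section{Deformation quantization of the orbits\label{quant}}

We keep the hypotheses of Theorem \ref{orbit}. Choose any series
$c_i(h)\in\C[[h]]$ with $c_i(0)=c_i$, and put
$$
Q_i=\tau(\hat p_i)-c_i(h),\qquad \cI_h=(Q_1,\dots,Q_l)\subset U_h.
$$
From now on $U_h$ is identified with $S[[h]]$ by means of $\tau$.

Let $V^\N$ denote the space of all sequences $v=(v_0,v_1,\dots)$ in a
vector space $V$. An operator $T$ on $V^\N$ is called \emph{triangular
with diagonal} $q\in\mathrm{End}(V)$ if
\begin{equation}\label{triang}
(Tv)_k=q\,v_k+L_k(v_0,\dots,v_{k-1})
\end{equation}
for some linear maps $L_k$, with $L_0=0$. The proof of the theorem rests
on an elementary property of these operators, Lemma \ref{division}, which
is proved right after it.

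\begin{theorem}[Ref.~\cite{fl2}, Theorem 5.1]\label{main}
The superalgebra $U_h/\cI_h$ is a deformation quantization of $A=S/\cI$.
\end{theorem}

{\bf Proof.} Let $\hat q_i=\hat p_i-c_i\in S$ be the class of $Q_i$
modulo $h$, and let $q_i=p_i-c_i\in B$ be its reduction. We will use only
two facts: the $Q_i$ are even and central, by (a), and
$\cJ=(q_1,\dots,q_l)$ is a proper ideal of height $l$, since $\Theta$ has
codimension $l$.

\smallskip
\emph{Choice of the equations.} An invertible linear change of the $Q_i$
with constant coefficients affects neither these facts nor the ideals
$\cI_h$, $\cI$, $\cJ$. After such a change, $q_1,\dots,q_l$ is a regular
sequence in $B$, by the usual avoidance argument (compare Ref.~\cite{ka},
Theorem 125). Namely, suppose that a regular sequence of length $k<l$ has
been found in the linear span $M$ of the $q_i$. By (b), none of the
finitely many associated primes of the ideal it generates contains $\cJ$,
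so each of them meets $M$ in a proper subspace. Any element of $M$
outside these subspaces extends the sequence. After $l$ steps we have a
regular sequence of length $l$, which is linearly independent and hence a
basis of $M$.

\smallskip
\emph{Triangular form.} For $\alpha\subset\{1,\dots,d\}$ let $\xi^\alpha$
be the corresponding ordered monomial. List the monomials $h^r\xi^\alpha$
as $\mu_0,\mu_1,\dots$, first by increasing $r$ and, for equal $r$, by
nondecreasing $|\alpha|$. Each element of $U_h$ is a unique series
$\sum_kb_k\mu_k$ with $b_k\in B$, so that $U_h=B^\N$. Let $T_i$ be
multiplication by $Q_i$ in $U_h$. For $b\in B$, (a) gives
$$
T_i(b\,h^r\xi^\alpha)\equiv
q_ib\,h^r\xi^\alpha+(\hat q_i-q_i)\,b\,h^r\xi^\alpha\pmod{h^{r+1}},
$$
with the products on the right taken in $S[[h]]$. Every monomial of
$\hat q_i-q_i$ contains an odd variable, so everything except the first
term comes later in the list than $h^r\xi^\alpha$. Being
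$\C[[h]]$-linear, $T_i$ may be applied to a series term by term. Hence
$T_i$ is triangular with diagonal $q_i$. Since the $Q_i$ are central, the
$T_i$ commute and $\sum_iT_iU_h=\cI_h$.

\smallskip
\emph{Division.} Choose a vector space complement $W$ of $\cJ$ in $B$ and
put $E=W\otimes\Lambda$. Then $W^\N=E[[h]]$, and Lemma \ref{division}
gives
\begin{equation}\label{split}
U_h=E[[h]]\oplus\cI_h.
\end{equation}
Both summands are $\C[[h]]$-submodules. Reducing modulo $h$ we get
$S=E\oplus\cI$, and therefore
$$
U_h/\cI_h\cong E[[h]]\cong A[[h]].
$$
Modulo $h$ this is the natural identification with $S/\cI$, so the
congruences (\ref{star}) descend from $U_h$ to the quotient. \fin

\begin{lemma}\label{division}
Let $q_1,\dots,q_l$ be a regular sequence on a vector space $V$, and let
$T_1,\dots,T_l$ be commuting triangular operators on $V^\N$ with
diagonals $q_1,\dots,q_l$. If $V=W\oplus\sum_iq_iV$, then
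$$
V^\N=W^\N\oplus\sum_iT_iV^\N.
$$
\end{lemma}

{\bf Proof.} We use induction on $l$, the case $l=0$ being trivial.
Choose a complement $V'$ of $q_1V$ containing $W$. For a given
$u\in V^\N$, consider the equation $u=T_1v+v'$ with unknowns $v\in V^\N$
and $v'\in(V')^\N$. By (\ref{triang}) it reads
\begin{equation}\label{recursion}
q_1v_k+v'_k=u_k-L_k(v_0,\dots,v_{k-1}),\qquad k=0,1,\dots
\end{equation}
As $q_1$ is injective and $V=q_1V\oplus V'$, these equations determine
the pairs $(v_k,v'_k)$ uniquely, one after the other. Thus $\pi(u)=v'$
identifies $V^\N/T_1V^\N$ with $(V')^\N$. Moreover, (\ref{recursion})
shows that $\pi$ is triangular, its diagonal being the projection $\pi_0$
onto $V'\cong V/q_1V$.

The operators $T_2,\dots,T_l$ commute with $T_1$, so they induce
commuting operators on this quotient, namely the $\pi T_i$ on $(V')^\N$.
These are triangular with diagonals $\pi_0q_i$. The diagonals form a
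regular sequence on $V'$, and $W$ is a complement of the sum of their
images. By induction, $W^\N$ maps isomorphically onto the quotient of
$V^\N/T_1V^\N$ by the images of $T_2,\dots,T_l$, which is the assertion.
\fin

\begin{observation}\rm
The construction of Ref.~\cite{fl2} also includes a module isomorphism
$\psi:S[[h]]\to U_h$ which carries $\cI[[h]]$ onto $\cI_h$. It can be
read off from (\ref{split}). Let $\rho:U_h\to E[[h]]$ be the projection
along $\cI_h$. Since $\cI[[h]]$ and $\cI_h$ are two complements of the
same submodule, the map
$$
\psi(e+u)=e+u-\rho(u),\qquad e\in E[[h]],\quad u\in\cI[[h]],
$$
has the required property, and it is the identity modulo $h$. The star
product on $A[[h]]\cong E[[h]]$ is $a\star b=\rho(ab)$, the remainder of
the product in $U_h$. Finally, because $U_h/\cI_h\cong A[[h]]$, any lift
of a basis of $A$ is a topological basis of $U_h/\cI_h$. This applies in
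particular to the ordered monomials of Ref.~\cite{fl2}.
\end{observation}

\begin{observation}\rm
The proof of Theorem \ref{main} applies without change to any finite
dimensional Lie superalgebra, and to any even central
$Q_1,\dots,Q_l\in U_h$ such that $(q_1,\dots,q_l)\subset B$ is a proper
ideal of height $l$. (Centrality implies $\{\hat q_i,S\}=0$, so $S/\cI$
is a Poisson superalgebra.) The zero scheme of the $q_i$ need not be an
orbit, nor smooth, nor reduced. For example, the quadratic Casimir of
$\fosp_{1|2}$ with $c_1(0)=0$ quantizes a supervariety over the nilpotent
cone of $\fsl_2$.
\end{observation}

\end{document}
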